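\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{settingnotation}[theorem]{Setting and Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf m}
\newcommand{\p}{\mathbf p}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\topic}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\begin{document}

\title[Countable local domains and flat extensions]{Countable local domains and \\ flat extensions of polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a countable local domain, let $0\ne y\in\m$, and let $R^*$ be the
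$(y)$-adic completion of $R$. For $R$ excellent, normal and of dimension at least
two, Heinzer, Rotthaus and Wiegand proved that $yR^*$ contains algebraically
independent elements $\tau_1,\tau_2,\ldots$ such that $R^*[1/y]$ is flat over
$R[\tau_1,\ldots,\tau_s]$ for every $s$. We give a short proof that requires only
that $R$ be Noetherian. It consists of one exact sequence and a count of associated
primes. At each step, all but countably many power series in $y$ with coefficients
$0$ and $1$ and without constant term will serve. We also include proofs of the two
main consequences: the associated intersection domains are Noetherian, and some of
them are not Nagata rings.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A method going back to Akizuki, Schmidt and Nagata produces unusual Noetherian
domains by adjoining power series to a familiar ring and intersecting the resulting
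field with a completion. Heinzer, Rotthaus and Wiegand have studied this method at
length; see their monograph \cite{book}. Anyone who uses it faces the following
question.

\begin{question}\label{Q1}
For which power series is the intersection a Noetherian ring that can be
described explicitly?
\end{question}

Their answer to Question~\ref{Q1} is a flatness condition. We work with it in the
following setting.

\begin{setting}\label{set}
Let $(R,\m)$ be a Noetherian local domain, let $0\ne y\in\m$, and write $R^*$ for the
$(y)$-adic completion of $R$. Recall from \cite[\S 8]{M} that $R^*$ is a Noetherian
local ring, say with maximal ideal $\m^*$, that it is faithfully flat over $R$, and that
$R^*/y^nR^*=R/y^nR$ for all $n$. In particular $y$ is a nonzerodivisor of $R^*$, and
$$
R~\subseteq~R^*~\subseteq~R^*[1/y].
$$
We do not require $R^*$ to be a domain.
\end{setting}

The terminology below is that of \cite[Definition~1.5]{HRW}.

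\begin{definition}\label{pli}
In Setting~\ref{set}, call $\tau_1,\ldots,\tau_s\in yR^*$ \emph{primarily
limit-intersecting} in $y$ over $R$ if they are algebraically independent over $R$ and
$R^*[1/y]$ is flat over $R[\tau_1,\ldots,\tau_s]$. An infinite sequence is primarily
limit-intersecting if all its finite initial segments are. We allow $s=0$: the empty
list qualifies because $R^*[1/y]$ is flat over $R$.
\end{definition}

This leads to the question of existence, raised in \cite[Question~1.6]{HRW}.

\begin{question}\label{Q2}
Which rings $R$ admit primarily limit-intersecting elements?
\end{question}

The main theorem of \cite{HRW}, Theorem~3.12 there, treats a countable excellent normal
local domain of dimension at least two. It says that every finite primarily
limit-intersecting list can be lengthened, and hence that there is an infinite one. Its
proof, the only one we know in the literature, has three parts:
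\begin{enumerate}
\item a criterion for flatness in terms of heights, which needs Cohen--Macaulay fibers
and so uses excellence;
\item a countable prime avoidance lemma, proved by successive approximation;
\item two analyses of heights of primes in power series rings over $R^*$, one for the
first element and one for the inductive step.
\end{enumerate}

In Theorem~\ref{main} we prove the same conclusion for every countable $R$ as in
Setting~\ref{set}, without any of these three parts. We keep from \cite{HRW} the plan of
choosing $\tau$ so that $t-\tau$ misses countably many prime ideals. The change is to
work in the polynomial ring $R^*[1/y][t]$ and to use associated primes. Avoiding these
primes is then exactly the vanishing of $\Tor_1$ that characterizes flatness, so
heights play no role. The avoidance itself becomes a pigeonhole argument, since
distinct series in $y$ with coefficients $0$ and $1$ differ by a unit of $R^*[1/y]$.

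Both tools are known. The $\Tor$ computation is the usual one for cutting a flat algebra
by a nonzerodivisor; compare \cite[Theorems~22.5 and~22.6]{M}. For countable prime
avoidance by means of an uncountable family with unit differences, see Sharp and
V\'amos \cite{SV} and \cite[Lemma~14.2]{LW}; the case of complete local rings goes back
to Burch \cite{Bu}. Bahmanpour and Quy \cite[\S 2]{BQ} use series with coefficients $0$
and $1$ as such a family. Our contribution is the observation that these tools together
give the existence theorem directly.

Section~\ref{approx} recalls the rings attached to $\tau_1,\ldots,\tau_s$ and why
flatness makes them Noetherian. It is used only for the applications. The proof of the
existence theorem is Lemma~\ref{crit} and Theorem~\ref{main}, and can be read
immediately. Theorem~\ref{nagata} recovers the non-Nagata domains of \cite{HRW}. In
Section~\ref{other} we weaken the countability hypothesis and give two examples.

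\section{The approximation domain and its properties}\label{approx}

The construction and results of this section are due to Heinzer, Rotthaus and Wiegand;
see \cite[Theorem~1.1]{build}, \cite[\S 2]{HRW} and \cite{book}. So is the use of the
exact sequence \eqref{MV}. We give proofs so that the applications depend only on
textbook facts.

\topic{The two rings.}

\begin{settingnotation}\label{set2}
In Setting~\ref{set}, let $\tau_1,\ldots,\tau_s\in yR^*$ be algebraically independent
over $R$, and put $S:=R[\tau_1,\ldots,\tau_s]$. The \emph{intersection domain} is
$$
A~:=~\{\,a\in R^* \mid fa\in S \text{ for some nonzero } f\in S\,\}.
$$
This is $\mathcal Q(S)\cap R^*$, where $\mathcal Q(S)$ is the field of fractions of $S$,
whenever the nonzero elements of $S$ are nonzerodivisors of $R^*$. That holds if $R^*$ is
a domain, as it is in \cite{HRW}, and also if the $\tau_i$ are primarily
limit-intersecting.

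Write $\tau_i=\sum_{j\ge1}c_{ij}y^j$ with $c_{ij}\in R$. For $n\ge0$ put
$$
\tau_{in}:=\sum_{j>n}c_{ij}y^{j-n},\qquad U_n:=R[\tau_{1n},\ldots,\tau_{sn}].
$$
Then
\begin{equation}\label{end}
\tau_{in}~=~y\,(c_{i,n+1}+\tau_{i,n+1}).
\end{equation}
Hence each $U_n$ is a polynomial ring in $s$ variables over $R$, with
$U_n\subseteq U_{n+1}$ and $U_n[1/y]=S[1/y]$. Let $B_n\subseteq R^*$ be the localization
of $U_n$ at $\m^*\cap U_n=(\m,\tau_{1n},\ldots,\tau_{sn})U_n$. The \emph{approximation
domain} is $B:=\bigcup_n B_n$. It is the localization of $U:=\bigcup_nU_n$ at
$\m^*\cap U$.
\end{settingnotation}

\topic{Flatness and the Noetherian property.}

\begin{proposition}\label{basic}
With the notation of (\ref{set2}):
\begin{enumerate}
\item $B$ is a local domain that dominates $R$ and is dominated by $R^*$. The ring
$B[1/y]$ is a localization of $S$, and $B\subseteq A$. If $R$ is normal, so is $B$.
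\item $B\cap y^nR^*=y^nB$ and $B/y^nB=R^*/y^nR^*$ for all $n$. Thus
$B[1/y]\cap R^*=B$, and $R^*$ is the $(y)$-adic completion of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 follows from the construction, because $U[1/y]=S[1/y]$ and a directed union of
normal domains is normal.

For item 2, Equation~\ref{end} gives $U=R+yU$. Since $R\cap yR^*=yR$, we get
$U\cap yR^*=yU$. Every element of $B$ is an element of $U$ times a unit of $B$, so
$B\cap yR^*=yB$. As $y$ is a nonzerodivisor of $R^*$, induction gives
$B\cap y^nR^*=y^nB$. Thus $B/y^nB\to R^*/y^nR^*$ is injective, and it is surjective
because $R\subseteq B$.
\end{proof}

\begin{theorem}\label{noeth}
With the notation of (\ref{set2}), these conditions are equivalent:
\begin{enumerate}
\item $\tau_1,\ldots,\tau_s$ are primarily limit-intersecting in $y$ over $R$.
\item $B=A$, and this ring is Noetherian.
\item $B$ is Noetherian.
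\end{enumerate}
\end{theorem}

\begin{proof}
Since $B[1/y]$ is a localization of both $S$ and $B$, the ring $R^*[1/y]$ is flat over
$S$ if and only if it is flat over $B$.

Assume item 1, and consider the sequence of $B$-modules
\begin{equation}\label{MV}
0\longrightarrow B\longrightarrow B[1/y]\oplus R^*\longrightarrow R^*[1/y]
\longrightarrow 0,
\end{equation}
with maps $b\mapsto(b,b)$ and $(u,v)\mapsto u-v$. It is exact because
$B[1/y]\cap R^*=B$ and $R^*=R+y^nR^*$ for all $n$. The outer terms are flat over $B$.
Therefore so is the middle term, and so is its summand $R^*$. The map $B\to R^*$ is
local, hence faithfully flat, and so $IR^*\cap B=I$ for every ideal $I$ of $B$. Thus $B$
inherits the ascending chain condition from $R^*$. If $a\in A$, choose $0\ne f\in S$
with $fa\in S$. Then $fa\in fR^*\cap B=fB$. By flatness $f$ is a nonzerodivisor of
$R^*$, so $a\in B$. This proves item 2, which implies item 3.

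If $B$ is Noetherian, then its completion $R^*$ is flat over $B$. Hence so is
$R^*[1/y]$, and item 1 holds.
\end{proof}

\section{Existence of primarily limit-intersecting elements}\label{exist}

We use two standard facts. A module $M$ over a ring $D$ is flat if and only if
$\Tor_1^D(D/I,M)=0$ for every ideal $I$ of $D$ \cite[Theorem~7.8]{M}. A finitely
generated module over a Noetherian ring has finitely many associated primes, and their
union is its set of zerodivisors \cite[Theorems~6.1 and~6.5]{M}.

\begin{lemma}\label{crit}
Let $C$ be a flat algebra over a ring $S$, let $\tau\in C$, and let $t$ be a variable.
The $S$-algebra map $S[t]\to C$ with $t\mapsto\tau$ is flat if and only if $t-\tau$ is a
nonzerodivisor on $C[t]/IC[t]$ for every ideal $I$ of $S[t]$.
\end{lemma}

\begin{proof}
Evaluation at $\tau$ gives an exact sequence of $S[t]$-modules
$$
0\longrightarrow C[t]\xrightarrow{\ t-\tau\ }C[t]\longrightarrow C\longrightarrow0,
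$$
and $C[t]=C\otimes_SS[t]$ is flat over $S[t]$. Hence $\Tor_1^{S[t]}(S[t]/I,C)$ is the
kernel of multiplication by $t-\tau$ on $C[t]/IC[t]$.
\end{proof}

\topic{The existence theorem.}

Theorem~\ref{main} contains \cite[Theorem~3.12]{HRW}. Its case $n=0$ contains
\cite[Theorem~3.8]{HRW}.

\begin{theorem}\label{main}
In Setting~\ref{set}, assume that $R$ is countable, and let
$$
\Sigma~:=~\Big\{\,\sum_{i\ge1}e_iy^i ~\Big|~ e_i\in\{0,1\}\,\Big\}~\subseteq~yR^*.
$$
Then $\Sigma$ is uncountable, and:
\begin{enumerate}
\item If $n\ge0$ and $\tau_1,\ldots,\tau_n\in yR^*$ are primarily limit-intersecting in
$y$ over $R$, then so are $\tau_1,\ldots,\tau_n,\tau$ for all but countably many
$\tau\in\Sigma$.
\item Some infinite sequence of elements of $\Sigma$ is primarily limit-intersecting in
$y$ over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $C:=R^*[1/y]$, a nonzero Noetherian ring. If two coefficient sequences first
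disagree at index $j$, then the two series differ by $\pm y^j(1+yb)$ with $b\in R^*$,
and this is a unit of $C$. Hence $\Sigma$ is uncountable, and a prime ideal of $C[t]$
contains $t-\tau$ for at most one $\tau\in\Sigma$.

Put $S:=R[\tau_1,\ldots,\tau_n]$, so that $C$ is flat over $S$. The domain $S[t]$ is
countable and Noetherian, so it has only countably many ideals $I$. Each $C[t]$-module
$C[t]/IC[t]$ has finitely many associated primes. Therefore, for all but countably many
$\tau\in\Sigma$, the element $t-\tau$ lies in none of these primes, for any $I$. For such
$\tau$, Lemma~\ref{crit} shows that the map $S[t]\to C$ with $t\mapsto\tau$ is flat. By
flatness, each nonzero $f\in S[t]$ acts injectively on $C\ne0$, so $f(\tau)\ne0$. Thus
$\tau_1,\ldots,\tau_n,\tau$ are algebraically independent over $R$, and $C$ is flat over
$R[\tau_1,\ldots,\tau_n,\tau]$. This proves item 1.

Item 2 follows by applying item 1 repeatedly, starting from the empty list.
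\end{proof}

By Theorem~\ref{noeth}, each finite initial segment of the sequence in item 2 yields a
Noetherian intersection domain equal to its approximation domain.

\topic{Normal domains that are not Nagata rings.}

The next result is \cite[Theorem~3.13]{HRW} with excellence removed from the hypotheses.
We follow the construction given there, subtracting a constant so that $\eta$ lies in
$yR^*$. We use that a Nagata local domain has reduced completion and that excellent
rings are Nagata \cite[Theorems~70 and~78]{M1}.

\begin{theorem}\label{nagata}
In Setting~\ref{set}, assume that $R$ is countable and normal, with $\dim R\ge2$. There
is an element $\eta\in yR^*$ such that:
\begin{enumerate}
\item $\eta$ is primarily limit-intersecting in $y$ over $R$.
\item The rings $A$ and $B$ attached to $\eta$ coincide. They form a normal Noetherian
local domain that dominates $R$ and has $(y)$-adic completion $R^*$.
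\item For some height-one prime $\p$ of $B$, the ring $R^*/\p R^*$ is not reduced.
\end{enumerate}
Consequently $B$ is neither a Nagata ring nor excellent.
\end{theorem}

\begin{proof}
Since $R$ is normal, the associated primes of $R/yR$ have height one
\cite[Theorem~11.5]{M}. So some $x\in\m$ is a nonzerodivisor on $R/yR$. By
Theorem~\ref{main}, choose a primarily limit-intersecting $\tau\in yR^*$, and put
$$
f:=(x+\tau)^2,\qquad \eta:=f-x^2=\tau^2+2x\tau\in yR^*.
$$
As $\eta$ is a monic quadratic polynomial in $\tau$, it is transcendental over $R$, and
$R[\tau]$ is free over $R[\eta]$. Hence $R^*[1/y]$ is flat over $R[\eta]$. This gives
item 1, and item 2 follows from Proposition~\ref{basic} and Theorem~\ref{noeth}.

Let $\p:=fB$, a nonzero proper ideal of $B$. The image of $f$ in $B/yB=R/yR$ is the
nonzerodivisor $x^2$. So if $yb=fc$ with $b,c\in B$, then $c\in yB$, and hence
$b\in fB$. Thus $B/\p$ embeds in $(B/\p)[1/y]$. By Proposition~\ref{basic}, the latter is
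a localization of the domain $R[\eta]/(\eta+x^2)\cong R$. Therefore $\p$ is prime, and it
has height one by the principal ideal theorem. The element $x+\tau$ is a nonunit of $R^*$
and, by flatness over $R[\tau]$, a nonzerodivisor. Hence it is not in $\p R^*$, although
its square is. This proves item 3.

Finally, $R^*/\p R^*$ is the $(y)$-adic completion of $B/\p$, so it embeds in the
completion of $B/\p$ at its maximal ideal. That completion is therefore not reduced.
Hence $B/\p$ is not a Nagata ring, and neither is $B$.
\end{proof}

\section{Further results and examples}\label{other}

The proof of Theorem~\ref{main} only compares the number of ideals with the number of
candidates for $\tau$. Allowing more coefficients gives a broader answer to
Question~\ref{Q2}.

\begin{theorem}\label{card}
In Setting~\ref{set}, assume that $|R|<|R/\m|^{\aleph_0}$. Then every finite primarily
limit-intersecting list can be extended to an infinite primarily limit-intersecting
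sequence.
\end{theorem}

\begin{proof}
In the definition of $\Sigma$, replace $\{0,1\}$ by a set of representatives for $R/\m$.
Series with different coefficient sequences differ by $y^j(u+yb)$, where $u$ is a unit of
$R$ and $b\in R^*$. This is again a unit of $R^*[1/y]$, and so
$|\Sigma|=|R/\m|^{\aleph_0}$. The ring $R$ is infinite, being a domain that is not a
field. Hence $S[t]$ has at most $|R|$ ideals, and the proof of Theorem~\ref{main}
excludes at most $|R|$ elements of $\Sigma$ at each step.
\end{proof}

\begin{example}
The strict inequality in Theorem~\ref{card} cannot be relaxed to a weak one. For a field
$k$ and $R=k[[x,y]]$, we have $|R|=|k|^{\aleph_0}$ and $R^*=R$. So no element of $R^*$ is
transcendental over $R$.
\end{example}

Lemma~\ref{crit} also detects the failure of flatness. We illustrate this with a ring of
the kind studied in \cite[\S 2]{nonN}.

\begin{example}
Let $R=\Q[x,y]_{(x,y)}$, let $C=R^*[1/y]$, and let $\tau\in yR^*$ be transcendental over
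$R$. Then $\eta:=x\tau$ is transcendental too. For $I=(x,t)R[t]$, the module
$$
C[t]/IC[t]~=~C/xC~=~\Q((y))
$$
is nonzero and is annihilated by $t-\eta$. By Lemma~\ref{crit}, $\eta$ is not primarily
limit-intersecting. By Theorem~\ref{noeth}, its approximation domain is not Noetherian.
\end{example}

\end{document}
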